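\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\F{\mathbb F}\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\bA{\mathbb A}
\def\Fb{\overline{\mathbb F}_q}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cD{\mathcal D}
\def\cG{\mathcal G}\def\cL{\mathcal L}\def\cP{\mathcal P}\def\cS{\mathcal S}
\def\cT{\mathcal T}\def\cU{\mathcal U}\def\cV{\mathcal V}\def\cX{\mathcal X}
\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\rE{\mathrm E}\def\eps{\varepsilon}

\title[Decompositions for arbitrary pairs of polynomials]{Balog--Wooley Decompositions for Arbitrary Pairs of Polynomials over Finite Fields and Mixed Character Sums below the Square Root}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

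\begin{abstract}
Roche-Newton, Shparlinski and Winterhof asked whether, under natural conditions on $F,G\in\F_q[X,Y]$, every set $\cA\subseteq\F_q$ splits into a part of small $F$-energy and a part of small $G$-energy. We answer this for polynomials and rational functions of any bounded degree, under a condition which cannot be weakened for polynomials over $\Q$. In every finite field we obtain a power saving for $q^{1/2+\eps}\le\#\cA\le q^{1-\eps}$, and the bound is optimal up to a constant when $\#\cA\ge q^{2/3+\eps}$. In prime fields no lower bound on $\#\cA$ is needed. The main tool is an extension of Vinh's incidence bound from lines to two-parameter families of algebraic curves. As an application we obtain a power saving in mixed character sums with the convolution $ab+ac+bc$ over arbitrary subsets of $\F_p$ of size $p^{5/11+\eps}$.
\end{abstract}

\maketitle

\section{Introduction}

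\subsection{Background}
Let $\F_q$ be a finite field of characteristic $p$. For a rational function $F\in\F_q(X,Y)$, the \emph{$F$-energy} of a set $\cS\subseteq\F_q$ is
$$
\rE_F(\cS)=\#\{(s_1,s_2,s_3,s_4)\in\cS^4~:~F(s_1,s_2)=F(s_3,s_4)\}.
$$
For non-constant $F$ of bounded degree this is $O((\#\cS)^3)$. The choices $X+Y$ and $XY$ give the additive and multiplicative energies. Both can be of maximal order for the same set. Balog and Wooley~\cite{BW} discovered that a finite set of real numbers, or a subset of $\F_p$ which is not too large, can nevertheless be cut into two parts, one with small additive and one with small multiplicative energy. For a set of size $A$, Rudnev, Shkredov and Stevens~\cite{RSS} obtained the bounds $A^{11/4+o(1)}$ over $\C$ and $A^{14/5+o(1)}$ for small subsets of $\F_p$. See~\cite{Sha} for further progress over the reals.

Roche-Newton, Shparlinski and Winterhof~\cite{RNSW} treated the pair $X+Y$, $f(X)+f(Y)$ in an arbitrary finite field. Up to logarithms they saved a factor $\min\{(q/A)^{1/2},(A^2/q)^{2/5}\}$, which is optimal for $A\ge q^{9/13}$. They asked~\cite[Question~5.1]{RNSW} for a decomposition with respect to two general bivariate polynomials. Macourt~\cite{Mac} gave multiplicative variants of their theorem. Mohammadi and Stevens~\cite{MS} improved it, and settled the case of $X+Y$ and a non-degenerate quadratic. These arguments use characters of a group or incidences of linear objects, and neither is available for a general pair.

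\subsection{The decomposition theorems}
All bivariate rational functions below depend on both variables. We put $F^t(X,Y)=F(Y,X)$. Given $P,R\in\F_q(X,Y)$ and $b,c\in\Fb$, let $\Gamma_{b,c}$ be the Zariski closure of
$$
\{(P(a,b),R(a,c))~:~a\in\Fb\}.
$$
We call $P$ and $R$ \emph{transversal} if the map $(b,c)\mapsto\Gamma_{b,c}$ is finite-to-one on some non-empty Zariski open subset of $\Fb^2$. We call the pair $F,G$ \emph{admissible} if one of $F,F^t$ is transversal to one of $G,G^t$.

\begin{theorem}\label{thm:q}
Let $F,G\in\F_q(X,Y)$ be an admissible pair of degree at most $k$, and let $\eps>0$. Every set $\cA\subseteq\F_q$ of cardinality $A$ has a partition $\cA=\cS\sqcup\cT$ with
$$
\max\{\rE_F(\cS),\rE_G(\cT)\}\ll_{k,\eps}A^{7/2}q^{-1/2}+A^2q^{1/2+\eps}.
$$
\end{theorem}

There is no restriction on the characteristic. In prime fields we also cover small sets.

\begin{theorem}\label{thm:p}
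If $q=p$ is prime, then under the same hypotheses there is a partition with
$$
\max\{\rE_F(\cS),\rE_G(\cT)\}\ll_{k,\eps}A^{\eps}\left(A^{7/2}p^{-1/2}+A^{11/4}\right).
$$
\end{theorem}

The passage from energies to incidences follows Elekes~\cite{El}, and the iterative construction of the partition follows~\cite{BW,RSS}. We replace the usual dyadic pigeonholing by a convex optimisation, which loses no logarithms. For Theorem~\ref{thm:q} we prove in Lemma~\ref{lem:vinh} that, up to a factor $q^\eps$ in the second term, the upper bound of Vinh~\cite{Vinh} holds for curves. A first gap in the relevant spectrum comes from the Lang--Weil estimate, much as in Tao's work on algebraic regularity~\cite{Tao}. We enlarge it to the full gap by showing that the growth exponents involved are integers. For Theorem~\ref{thm:p} the incidence bound is not ours: it is Quang-Ham's extension~\cite{QH} of the recent theorem of Lewko~\cite{Lew}.

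\subsection{Sharpness of the hypothesis and of the bounds}
Admissibility is easy to test. If the partial derivatives $P_X,P_Y$ are non-zero, put
$$
\kappa_P=\frac{P_{XX}}{P_X}-\frac{P_{XY}}{P_Y}.
$$

\begin{prop}\label{prop:test}
\textup{(i)} If $\kappa_P$ and $\kappa_R$ are defined and $\kappa_P(X,Y)\ne\kappa_R(X,Z)$, then $P$ and $R$ are transversal.

\textup{(ii)} If $f\in\F_q(X)$ is not the sum of an additive polynomial and a constant, then $X+Y$ is transversal to $f(X)+f(Y)$ and to $f(X)+Y$.
\end{prop}

By~(ii), Theorem~\ref{thm:q} applies to all pairs considered in~\cite{RNSW}. By~(i), even $F=G=X+Y^2$ is admissible for odd $q$. For polynomials over $\Q$, the only excluded pairs are those for which no decomposition exists.

\begin{theorem}\label{thm:dich}
For $F,G\in\Q[X,Y]$ one of the following holds.

\textup{(i)} The pair $F,G$ is admissible modulo every large prime.

\textup{(ii)} There are $u,\varphi_1,\varphi_2\in\Q[X]$ such that either
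$$
F=\varphi_1(\lambda_1u(X)+u(Y)),\qquad G=\varphi_2(\lambda_2u(X)+u(Y))
$$
with $\lambda_1,\lambda_2\in\Q^*$, or
$$
F=\varphi_1(u(X)^{m_1}u(Y)^{n_1}),\qquad G=\varphi_2(u(X)^{m_2}u(Y)^{n_2})
$$
with positive integers $m_i,n_i$. In this case, for every large $p$ and every positive integer $A<p/2$, some $\cA\subseteq\F_p$ of cardinality $A$ has $\max\{\rE_F(\cS),\rE_G(\cT)\}\gg_{F,G}A^3$ for all partitions $\cA=\cS\sqcup\cT$.
\end{theorem}

A subfield of size $q^{1/2}$ containing the coefficients of $F$ and $G$ shows that the threshold $q^{1/2}$ in Theorem~\ref{thm:q} cannot be lowered.

The term $A^{7/2}q^{-1/2}$ is needed because of the standard construction, which is also used in~\cite{RNSW}. Take $F=u(X)+u(Y)$ and $G=v(X)+v(Y)$ with non-constant $u,v\in\F_p[X]$, and let $L=\lceil(pA)^{1/2}\rceil$. By averaging over translates, there are intervals $I,J$ of length $L$ such that at least $A$ elements $a$ satisfy $u(a)\in I$ and $v(a)\in J$. On a set of $A$ such elements, $F$ and $G$ take fewer than $2L$ values. By the Cauchy--Schwarz inequality, the larger part of any partition has both energies $\gg A^4/L$. Thus Theorem~\ref{thm:q} is optimal up to a constant for $A\ge q^{2/3+\eps}$.

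\subsection{An application to character sums}
Let $\chi$ and $\psi$ be a multiplicative and an additive character of $\F_p$. For $\cA,\cB,\cC\subseteq\F_p^*$ and complex weights of modulus at most $1$, put
$$
\mathfrak S=\sum_{a\in\cA}\sum_{b\in\cB}\sum_{c\in\cC}\alpha_a\beta_b\gamma_c\,\chi(ab+ac+bc)\,\psi(ab+ac+bc).
$$
For three sets of size $N$, the bound of~\cite[Theorem~1.4]{RNSW} is non-trivial only if $N/p^{1/2}\to\infty$.

\begin{theorem}\label{thm:mixed}
For every $\eps>0$ there is $\delta>0$ such that, if $\chi$ and $\psi$ are non-trivial, $N\ge p^{5/11+\eps}$, and $\cA,\cB,\cC$ have at most $N$ elements each, then $\mathfrak S\ll_\eps N^3p^{-\delta}$.
\end{theorem}

For trivial $\chi$ this is false, as intervals of length $p^{1/2}/10$ show. For trivial $\psi$ a power saving below the square root remains open, and we do not obtain one; see Section~\ref{sec:com}.

\subsection{Notation}
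We write $U\ll V$ or $U=O(V)$ if $|U|\le cV$. From now on implied constants may depend on $\eps$ and on the degree and complexity bounds $k$ and $s$. The cardinalities of $\cA,\cB,\cC,\cU$ are $A,B,C,U$. The degree of a rational function is the larger of the degrees of its coprime numerator and denominator. Arguments at which the denominator vanishes are omitted from all counts and sums. Norms are taken with respect to counting measure. A constructible set has \emph{complexity} at most $s$ if it is a Boolean combination of at most $s$ hypersurfaces of degree at most $s$.

\section{Preliminary results}

\subsection{Growth exponents}
Fix $q$ and write $Q=q^r$. For a sequence $W=(W(r))_{r\ge1}$ define
$$
\omega(W)=\inf_{n\ge1}\ \limsup_{\substack{r\to\infty\\ r\equiv1\bmod n}}\frac{\log|W(r)|}{\log Q}.
$$
The upper limit does not increase when $n$ is replaced by a multiple. So finitely many sequences can always be compared along a common progression.

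\begin{lemma}\label{lem:power}
Let $W(r)=\sum_{i=1}^m\pm\alpha_i^r$ with $\alpha_i\in\C^*$. Either $W$ vanishes on some progression $r\equiv1\bmod n$, or $q^{\omega(W)}$ is one of the $|\alpha_i|$ and $|W(r)|Q^{-\omega(W)}$ has a positive upper limit on every such progression. In both cases $|W(1)|\le mq^{\omega(W)}$.
\end{lemma}

\begin{proof}
Put $\alpha_i$ and $\alpha_j$ in one class if their ratio is a root of unity, and let $n$ be any common multiple of the orders of these roots. For $r\equiv1\bmod n$ we have $W(r)=\sum_Kc_K\alpha_K^{r-1}$, where $\alpha_K$ represents the class $K$ and $c_K=\sum_{i\in K}\pm\alpha_i$. The numbers $\alpha_K^n$ are distinct. A non-trivial combination of geometric sequences with distinct ratios of modulus $1$ has positive mean square. So, unless all $c_K$ vanish, $q^{\omega(W)}=\max\{|\alpha_K|:c_K\ne0\}$, and the assertions follow.
\end{proof}

A \emph{counting function} on $\bA^m$ is a family of functions
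$$
t_r(x)=\sum_i\pm\#\{y~:~(x,y)\in\cY_i(\F_Q)\},\qquad x\in\F_Q^m,
$$
given by finitely many constructible sets $\cY_i\subseteq\bA^m\times\bA^{m_i}$ over $\F_q$. Counting functions form a ring.

\begin{lemma}\label{lem:integer}
If $t$ is a counting function and $W(r)=\sum_{x\in\F_Q^m}t_r(x)^2$, then $\omega(W)\in\Z\cup\{-\infty\}$.
\end{lemma}

\begin{proof}
By the Grothendieck trace formula and Deligne's theorem~\cite[3.3.1]{Del}, $t$ is a signed sum of trace functions of constructible $\ell$-adic sheaves which are mixed with integer weights. We can therefore partition $\bA^m$ into finitely many smooth connected varieties $V$ over $\F_q$, on each of which $t$ is a signed sum of trace functions of irreducible lisse sheaves, pure of integer weight. The contributions of the strata to $W$ are non-negative, so $\omega(W)$ is the largest of their exponents. It suffices to treat one stratum $V$.

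Let $r\equiv1\bmod n$ with $n$ sufficiently divisible. If $V$ is not geometrically connected, then $V(\F_Q)$ is empty, so assume that it is. An irreducible lisse sheaf which is not geometrically irreducible is induced from $V\otimes\F_{q^e}$ for some $e>1$, and its trace function over $\F_Q$ vanishes. Geometrically irreducible sheaves which are geometrically isomorphic and have equal weight differ by a constant twist of modulus $1$. Hence
$$
t_r=\sum_ic_i(r)\,t_{\cG_i,r}\qquad\text{on }V(\F_Q).
$$
Here $\cG_i$ is geometrically irreducible and pure of weight $w_i\in\Z$, those $\cG_i$ of equal weight are geometrically non-isomorphic, and $c_i(r)$ is a signed sum of $r$th powers of numbers of modulus $1$.

After enlarging $n$, we may discard every $c_i$ which vanishes on some progression of our type. If nothing is left, the exponent is $-\infty$. Otherwise let $w$ be the largest remaining weight. Deligne's theorem and Schur's lemma give the orthogonality relation
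$$
\sum_{x\in V(\F_Q)}t_r(x)^2=Q^{\dim V+w}\Bigl(\sum_{w_i=w}|c_i(r)|^2+O_t(Q^{-1/2})\Bigr).
$$
By Lemma~\ref{lem:power} the exponent is $\dim V+w$.
\end{proof}

\subsection{Incidence bounds}
Let $\cX\subseteq\bA^2\times\bA^2$ be constructible over $\F_q$. We write its points as $(\ell,z)$ and put $\cX_\ell=\{z:(\ell,z)\in\cX\}$. We call $\cX$ an \emph{$s$-family} if its complexity is at most $s$ and, over $\Fb$:
\begin{itemize}
\item[(a)] all fibres of both projections have dimension at most $1$;
\item[(b)] for each $\ell$, at most $s$ points $\ell'$ satisfy $\#(\cX_\ell\cap\cX_{\ell'})>s$.
\end{itemize}
For non-negative functions $f,g$ on $\F_q^2$ put
$$
I(f,g)=\sum_{(\ell,z)\in\cX(\F_q)}f(\ell)g(z).
$$

\begin{lemma}\label{lem:vinh}
For every $s$-family and every $\eps>0$,
$$
I(f,g)\ll q^{-1}\|f\|_1\|g\|_1+q^{1/2+\eps}\|f\|_2\|g\|_2.
$$
\end{lemma}

\begin{proof}
Let $T$ be the incidence matrix of $\cX(\F_Q)$, with rows indexed by $\ell$. Let $\lambda_1\ge\lambda_2\ge\ldots\ge0$ be the eigenvalues of $H=TT^t$, continued by zeros, and put $\mu_i=\lambda_i/Q^2$. By~(a), the row and column sums of $T$ are $O(Q)$. By~(b), each row of $H$ has $O(1)$ entries of size $O(Q)$, and its other entries are $O(1)$. Therefore
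\begin{equation}\label{eq:HS}
\sum_i\mu_i^2\ll1.
\end{equation}

The trace of $H^j$ is the number of $\F_Q$-points of the constructible set of closed walks of length $2j$. For $j\ge2$ this set has dimension at most $2j$, since~\eqref{eq:HS} holds for all $r$. The Lang--Weil estimate~\cite{LW} gives
\begin{equation}\label{eq:LW}
\sum_i\mu_i^j=c_j(r)+O_j(Q^{-1/2}),
\end{equation}
where $c_j(r)=O_j(1)$ counts the $2j$-dimensional geometric components defined over $\F_Q$. In particular $c_j(r)=c_j(1)$ on some progression $r\equiv1\bmod n$.

Suppose that the lemma is false for some $s$ and $\eps$. Take a sequence of examples in which the ratio of the two sides tends to infinity. Then $q\to\infty$. Passing to a subsequence, we may assume that each $c_j(1)$ is eventually equal to an integer $c_j$, and that for $r=1$ each $\mu_i$ tends to a limit $\mu_i^*$. We show that the ratio is bounded along this subsequence, allowing constants to depend on it.

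\emph{Step 1: a first gap.} By~\eqref{eq:HS} we have $\mu_i\ll i^{-1/2}$. So we may pass to the limit in~\eqref{eq:LW} for $j\ge3$, and
$$
\sum_{j\ge3}c_jx^j=\sum_i\frac{(\mu_i^*x)^3}{1-\mu_i^*x}.
$$
This power series has integer coefficients and is meromorphic on $\C$. By Borel's theorem~\cite{Bor} it is rational. It has a pole at $1/\mu_i^*$ whenever $\mu_i^*\neq0$. Hence the number $d$ of non-zero $\mu_i^*$ is finite.

Fix a member of the sequence with $c_j(1)=c_j$ for $3\le j\le3(d+1)$, and let $r$ vary. Put $\Lambda(r)=\lambda_1\cdots\lambda_{d+1}$. The elementary symmetric function of degree $d+1$ in the $(\mu_i^*)^3$ is zero. By Newton's identities and~\eqref{eq:LW}, the same function of the $\mu_i^3$ is $O(Q^{-1/2})$ on a suitable progression. Thus $\sigma=\omega(\Lambda)$ satisfies
\begin{equation}\label{eq:gap}
\sigma\le2d+2-1/6.
\end{equation}

\emph{Step 2: integrality.} Let $W_j(r)$ be the elementary symmetric function of degree $d+1$ in the $\lambda_i^j$. Since $\Lambda^j\le W_j\le Q^{2d+2}\Lambda^j$,
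\begin{equation}\label{eq:omega}
j\sigma\le\omega(W_j)\le j\sigma+2d+2.
\end{equation}
We have $H^j=T_jT_j^t$, where $T_j=TT^tT\cdots$ has $j$ factors. By the Cauchy--Binet formula,
$$
((d+1)!)^2\,W_j(r)=\sum_{x_0,\ldots,x_d,y_0,\ldots,y_d\in\F_Q^2}\Bigl(\det\bigl(T_j(x_a,y_b)\bigr)_{0\le a,b\le d}\Bigr)^2.
$$
The entries of $T_j$ count walks, so the determinant is a counting function.

If $\sigma>-\infty$, then every $\omega(W_j)$ is an integer by Lemma~\ref{lem:integer}. The Cauchy--Schwarz inequality gives $W_j^2\le W_{j-1}W_{j+1}$, so the integers $\omega(W_{j+1})-\omega(W_j)$ are non-decreasing. By~\eqref{eq:omega} they tend to $\sigma$, which is therefore an integer. In either case~\eqref{eq:gap} improves to
$$
\sigma\le2d+1.
$$

\emph{Step 3: return to $\F_q$.} By Bombieri's bound for the total degree of a zeta function~\cite{Bom}, the trace of $H^j$ is a signed sum of $O_j(1)$ terms $\alpha^r$. By Newton's identities, so is $(d+1)!\,W_j(r)$. Lemma~\ref{lem:power} and~\eqref{eq:omega} give
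$$
\Lambda(1)^j\le W_j(1)\ll_jq^{(2d+1)j+2d+2},
$$
uniformly along our sequence. Now take $r=1$ and $j=\lceil(d+1)/\eps\rceil$. As $\lambda_1,\ldots,\lambda_d\gg q^2$, we obtain $\lambda_{d+1}\ll q^{1+2\eps}$.

Let $v_1,\ldots,v_d$ be orthonormal eigenvectors for $\lambda_1,\ldots,\lambda_d$. The description of the rows of $H$ shows that
$$
\lambda_i\|v_i\|_\infty\ll\|v_i\|_1+q\|v_i\|_\infty\ll q.
$$
Hence $\|v_i\|_\infty\ll1/q$ and $\|T^tv_i\|_\infty\ll1$. Consequently
$$
I(f,g)=\sum_{i\le d}\langle f,v_i\rangle\langle T^tv_i,g\rangle+O\bigl(\lambda_{d+1}^{1/2}\|f\|_2\|g\|_2\bigr)
$$
obeys the asserted bound along the sequence. This is a contradiction.
\end{proof}

In prime fields we use the theorem of Quang-Ham~\cite{QH}, in the following form. The factor $(mn)^\eps$ is harmless for our purposes.

\begin{lemma}\label{lem:QH}
Let $\cX\subseteq\bA^2\times\bA^2$ have complexity at most $s$ over $\F_p$, and let $\cL,\cP\subseteq\F_p^2$ have $n$ and $m$ elements. If the bipartite graph $\cX\cap(\cL\times\cP)$ contains no $K_{s+1,s+1}$, then its number of edges is
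$$
O\bigl((mn)^\eps((mn)^{2/3}+m+n+mn/p)\bigr).
$$
\end{lemma}

\begin{lemma}\label{lem:main}
Let $P,R\in\F_q(X,Y)$ be transversal and of degree at most $k$. Let $\cU,\cB,\cC\subseteq\F_q$ have at most $N$ elements each, let $g\ge0$ be a function on $\F_q^2$, and put
\begin{align*}
\Sigma&=\sum_{a\in\cU}\sum_{b\in\cB}\sum_{c\in\cC}g(P(a,b),R(a,c)),\\
\Delta&=(UN+BC)\|g\|_\infty+q^{-1}BC\|g\|_1.
\end{align*}
Then
\begin{equation}\label{eq:Sq}
\Sigma\ll\Delta+q^{1/2+\eps}(BC)^{1/2}\|g\|_2.
\end{equation}
If $q=p$ and $g$ is supported on at most $N^4$ points, then also
\begin{equation}\label{eq:Sp}
\Sigma\ll N^\eps\left(\Delta+\|g\|_1+(BC)^{2/3}\|g\|_1^{1/3}\|g\|_2^{2/3}\right).
\end{equation}
\end{lemma}

\begin{proof}
Let $\cD$ be the set of $t\in\Fb$ for which one of $P(t,\cdot)$, $P(\cdot,t)$, $R(t,\cdot)$, $R(\cdot,t)$ is constant or nowhere defined. It has $O(1)$ elements. For instance, if $P=P_1/P_2$, the first possibility forces $X-t$ to divide the non-zero polynomial $P_1(X,Y)P_2(X,Z)-P_1(X,Z)P_2(X,Y)$.

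For $b,c\notin\cD$ the curve $\Gamma_{b,c}$ is irreducible of degree $O(1)$. Call two such pairs equivalent if they give the same curve. Let $\cZ$ be the set of pairs which are not isolated points of their class. By quantifier elimination in algebraically closed fields, $\cZ$ and the classes are constructible of complexity $O(1)$. So each class has $O(1)$ points outside $\cZ$. By transversality $\cZ$ misses a non-empty open set, and hence lies on a curve of degree $O(1)$.

Let $\cX$ consist of all points
$$
\bigl((b,c),(P(a,b),R(a,c))\bigr),\qquad a,b,c\in\Fb\setminus\cD,\quad(b,c)\notin\cZ.
$$
This is an $s$-family over $\F_q$ with $s=O(1)$. Indeed, the fibre over $(b,c)$ lies in $\Gamma_{b,c}$. The fibre over $(x,y)$ has dimension at most $1$, because each $a\notin\cD$ allows only finitely many $b$ and $c$. Condition~(b) follows from B\'ezout's theorem.

There are $O(UN+BC)$ triples in $\cU\times\cB\times\cC$ with a coordinate in $\cD$ or with $(b,c)\in\cZ$. Each point of $\cX$ arises from at most $k$ of the other triples. Therefore
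$$
\Sigma\ll(UN+BC)\|g\|_\infty+I(1_{\cB\times\cC},g),
$$
and Lemma~\ref{lem:vinh} gives~\eqref{eq:Sq}.

By~(b), $\cX$ contains no $K_{s+1,s+1}$. To prove~\eqref{eq:Sp}, apply Lemma~\ref{lem:QH} to $\cL=\cB\times\cC$ and $\cP=\{g>\tau\}$, and integrate over $0<\tau<\|g\|_\infty$. The size $m(\tau)$ of this level set has integral $\|g\|_1$ and is at most $\min\{\|g\|_1/\tau,\|g\|_2^2/\tau^2\}$. Splitting at $\tau=\|g\|_2^2/\|g\|_1$ gives $\int m(\tau)^{2/3}d\tau\ll\|g\|_1^{1/3}\|g\|_2^{2/3}$.
\end{proof}

\subsection{A weight which detects large energy}
For $\cV,\cB\subseteq\F_q$ put
$$
\rE_P(\cV,\cB)=\sum_{x\in\F_q}\bigl(\#\{(a,b)\in\cV\times\cB~:~P(a,b)=x\}\bigr)^2.
$$

\begin{lemma}\label{lem:weight}
Let $P$ have degree at most $k$, let $\cU,\cB\subseteq\F_q$ have at most $N$ elements each, and let $M>0$. There are a set $\cV\subseteq\cU$ with $\rE_P(\cV,\cB)\le UN^2/M$ and a function $w\ge0$ on $\F_q$, supported on at most $N^2$ points, such that
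\begin{equation}\label{eq:wit}
\sum_{b\in\cB}w(P(a,b))\ge1\qquad\text{for all }a\in\cU\setminus\cV,
\end{equation}
and
$$
\|w\|_1\le MU/N,\qquad\|w\|_2^2\le MU/N^2,\qquad\|w\|_\infty\le kM/N.
$$
\end{lemma}

\begin{proof}
For $\phi:\cU\to[0,1]$ let $r_\phi(x)$ be the sum of $\phi(a)$ over all $(a,b)\in\cU\times\cB$ with $P(a,b)=x$. Choose $\phi$ to maximise
$$
\sum_{a\in\cU}\phi(a)-\frac{M}{2N^2}\|r_\phi\|_2^2,
$$
and put $w=Mr_\phi/N^2$ and $\cV=\{a:\phi(a)=1\}$.

The partial derivative with respect to $\phi(a)$ is $1-\sum_bw(P(a,b))$. It is non-positive when $\phi(a)<1$, which is~\eqref{eq:wit}. It is non-negative when $\phi(a)>0$, so
$$
\frac M{N^2}\|r_\phi\|_2^2=\sum_{a\in\cU}\phi(a)\sum_{b\in\cB}w(P(a,b))\le U.
$$
This bounds both $\|w\|_2$ and $\rE_P(\cV,\cB)\le\|r_\phi\|_2^2$. Finally $\|r_\phi\|_1\le UN$, and $\|r_\phi\|_\infty\le kN$ by the Schwartz--Zippel lemma.
\end{proof}

\section{Proofs of Theorems~\ref{thm:q} and~\ref{thm:p}}

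\subsection{The halving procedure}
Choose transversal $P\in\{F,F^t\}$ and $R\in\{G,G^t\}$. With a small constant $c=c(k,\eps)>0$, put
\begin{align*}
M&=c\min\{(q/A)^{1/2},\,Aq^{-1/2-\eps}\}&&\text{for Theorem~\ref{thm:q}},\\
M&=cA^{-\eps}\min\{(p/A)^{1/2},\,A^{1/4}\}&&\text{for Theorem~\ref{thm:p}}.
\end{align*}
In both cases $M\le cA^{1/4}$. We must make both energies $O(A^3/M)$. This is trivial if $M\le1$, so assume that $M>1$.

Start with $\cU_0=\cA$. If $U_i>A/M$, apply Lemma~\ref{lem:weight} with $\cU=\cU_i$, $\cB=\cA$ and $N=A$, once to $P$ and once to $R$. This gives sets $\cS_i,\cT_i\subseteq\cU_i$ and weights $w,w'$. Put
$$
\cU_{i+1}=\cU_i\setminus(\cS_i\cup\cT_i),\qquad g(x,y)=w(x)w'(y).
$$
Then
$$
\|g\|_1\le M^2U_i^2/A^2,\qquad\|g\|_2\le MU_i/A^2,\qquad\|g\|_\infty\ll M^2/A^2.
$$
By~\eqref{eq:wit}, the sum $\Sigma$ of Lemma~\ref{lem:main} over $\cU_{i+1}\times\cA\times\cA$ is at least $U_{i+1}$. Since $U_i>A/M$, we have
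$$
\Delta+\|g\|_1\ll U_i\left(\frac{M^3}A+\frac{M^2A}q\right).
$$
So~\eqref{eq:Sq} and~\eqref{eq:Sp} give, respectively,
\begin{align*}
\frac{U_{i+1}}{U_i}&\ll\frac{M^3}A+\frac{M^2A}q+\frac{Mq^{1/2+\eps}}A,\\
\frac{U_{i+1}}{U_i}&\ll A^\eps\left(\frac{M^3}A+\frac{M^2A}p+\frac{M^{4/3}}{A^{1/3}}\right).
\end{align*}
If $c$ is small enough, then $U_{i+1}\le U_i/2$ in either case. We stop at the first $m$ with $U_m\le A/M$.

\subsection{The energies of the two parts}
Let $\cS=\cU_m\cup\bigcup_{i<m}\cS_i$ and $\cT=\cA\setminus\cS$, so that $\cT\subseteq\bigcup_{i<m}\cT_i$. By the triangle inequality, $\rE_P(\cdot,\cA)^{1/2}$ is subadditive. Also $\rE_P(\cU_m,\cA)\le kU_mA^2$. Hence
$$
\rE_P(\cS,\cA)^{1/2}\le\Bigl(\frac{kA^3}M\Bigr)^{1/2}+\sum_{i<m}\Bigl(\frac{2^{-i}A^3}M\Bigr)^{1/2}\ll\Bigl(\frac{A^3}M\Bigr)^{1/2}.
$$
In the same way $\rE_R(\cT,\cA)\ll A^3/M$. It remains to note that $\rE_F(\cS)=\rE_P(\cS)\le\rE_P(\cS,\cA)$, and likewise for $G$ and $\cT$.\qed

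\section{Proofs of Proposition~\ref{prop:test} and Theorems~\ref{thm:dich} and~\ref{thm:mixed}}

\subsection{Admissible pairs}

\begin{proof}[Proof of Proposition~\ref{prop:test}]
(i) Regard $P=P(X,Y)$ and $R=R(X,Z)$ as functions of three variables. The derivation
$$
\partial=\partial_X-(P_X/P_Y)\partial_Y-(R_X/R_Z)\partial_Z
$$
annihilates $P$ and $R$, whose differentials are independent. For $S=R_X/P_X$ we have $\partial S/S=\kappa_R(X,Z)-\kappa_P(X,Y)\ne0$. So the map $(P,R,S)$ has non-zero Jacobian. It has fibres of bounded size on some non-empty open set $V\subseteq\bA^3$ on which $P_X\ne0$.

The projection of $V$ to the last two coordinates is open. Suppose that $n$ of its points $(b,c)$ give the same curve $\Gamma$. A general point of $\Gamma$ is smooth and, for each of these pairs, equals $(P(a,b),R(a,c))$ for some $a$ with $(a,b,c)\in V$. In each case $S(a,b,c)$ is the slope of $\Gamma$ at that point. We have found $n$ points in one fibre, so $n$ is bounded.

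(ii) The curve $\Gamma_{b,c}$ is the translate of the graph of $f$ by $(b,f(c))$ or by $(b,c)$. It suffices to show that only finitely many translations preserve the graph. Otherwise $f(X+b)-f(X)$ is constant for infinitely many $b$. Then $f$ has no finite pole, and the polynomial $f(X+Y)-f(X)-f(Y)+f(0)$ vanishes identically, contrary to the hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dich}]
Suppose that $\kappa_P(X,Y)\ne\kappa_R(X,Z)$ for some $P\in\{F,F^t\}$ and $R\in\{G,G^t\}$. This persists modulo large primes, so~(i) holds.

Otherwise all four functions $\kappa$ equal one function of $X$ alone. Since $\kappa_P=\partial_X\log(P_X/P_Y)$, there are $h\in\Q(X)$ and $\lambda_1,\lambda_2\in\Q^*$ with
$$
F_X/F_Y=\lambda_1h(X)/h(Y),\qquad G_X/G_Y=\lambda_2h(X)/h(Y).
$$
We use the following known fact; see~\cite{ER,Tao}. If $F\in\C[X,Y]$ and $F_X/F_Y$ is a product of a rational function of $X$ and one of $Y$, then $F=\varphi(u_1(X)+u_2(Y))$ or $F=\varphi(u_1(X)u_2(Y))$ with complex polynomials $\varphi,u_1,u_2$.

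In the first case $u_1'$ and $u_2'$ are proportional to $h$. So $h$ is a polynomial, and we take $u\in\Q[X]$ with $u'=h$. In the second case $u_1'/u_1$ and $u_2'/u_2$ are proportional to $h$, which is not a polynomial. Up to constants, $u_1$ and $u_2$ are then powers of one monic polynomial $u$ which is not a proper power. This $u$ is determined by $h$ and so has rational coefficients. As $h$ determines both the case and $u$, the same applies to $G$. The outer polynomials have rational coefficients because the inner ones do. This gives the forms in~(ii).

By averaging over translates or dilates, there is an interval in $\F_p$, or in the second case a geometric progression, of length $2A$ whose preimage under $u$ has at least $A$ elements. Let $\cA$ consist of $A$ of them. Then $F$ and $G$ take $O_{F,G}(A)$ values on $\cA\times\cA$. The Cauchy--Schwarz inequality, applied to the larger of $\cS$ and $\cT$, completes the proof.
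\end{proof}

\subsection{Mixed character sums}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
Put $x=b^{-1}$ and $x'=c^{-1}$. Since $ab+ac+bc=abc(a^{-1}+x+x')$, we have $|\mathfrak S|\le\Theta(\cB^{-1}\times\cC^{-1})$, where
$$
\Theta(\Omega)=\sum_{a\in\cA}\Bigl|\sum_{(x,x')\in\Omega}\vartheta(x,x')\,\chi(a^{-1}+x+x')\,\psi\bigl(a(1/x+1/x')\bigr)\Bigr|
$$
for certain weights with $|\vartheta|\le1$. Let
$$
\eta=\min\{\eps,1/6\},\qquad M=p^{1/2+\eta}/N.
$$

If $M\le1$, let $\Omega_1=\cB^{-1}\times\cC^{-1}$ and $\Omega_2=\emptyset$. Otherwise $N\le p^{2/3}$, and we apply Lemma~\ref{lem:weight} to $X+Y$ and the sets $\cB^{-1},\cC^{-1}$, obtaining $\cV$ and $w$. For $y\in\F_p$ put
$$
\cU_y=\{x\in\cB^{-1}\setminus\cV~:~y-x\in\cC^{-1}\}.
$$
Let $\Omega_2$ consist of the pairs $(x,y-x)$ with $x\in\cU_y$ and $U_y\ge N/M$, and let $\Omega_1$ be its complement in $\cB^{-1}\times\cC^{-1}$.

In both cases the number $\rho(y)$ of pairs in $\Omega_1$ with sum $y$ satisfies
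\begin{equation}\label{eq:rho}
\|\rho\|_1\le N^2,\qquad\|\rho\|_2^2\ll N^3/M=N^4p^{-1/2-\eta}.
\end{equation}

\emph{Cancellation from $\chi$ on $\Omega_1$.} We use Karatsuba's combination of H\"older's inequality and the Weil bound. We first pass to a high moment, in which the frequencies of $\psi$ merge into a single variable. Let $j=\lceil1/\eta\rceil$. Then
$$
\Theta(\Omega_1)^{2j}\le N^{2j-1}\sum_{\mathbf y\in\F_p^{2j}}\sum_{t\in\F_p}\nu(\mathbf y,t)|V(\mathbf y,t)|,
$$
where $\nu\ge0$ satisfies $\sum_t\nu(\mathbf y,t)=\prod_i\rho(y_i)$, and
$$
V(\mathbf y,t)=\sum_{a\in\cA}\psi(at)\prod_{i=1}^j\chi(a^{-1}+y_i)\overline\chi(a^{-1}+y_{j+i}).
$$
By~\eqref{eq:rho}, $\|\nu\|_1\le N^{4j}$ and $\|\nu\|_2^2\ll N^{8j}p^{-j-2}$. With $m=3j$ we have
$$
\sum_{\mathbf y,t}|V|^{2m}\le p\sum_{a_1,\ldots,a_{2m}\in\cA}\Bigl|\sum_{y\in\F_p}\prod_{l=1}^m\chi(y+a_l^{-1})\overline\chi(y+a_{m+l}^{-1})\Bigr|^{2j}.
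$$
By the Weil bound the inner sum is $O(p^{1/2})$ if some value occurs exactly once among the $a_l$. There are $O(N^m)$ other tuples. As $N^m\ge p^j$, the whole expression is $O(N^{2m}p^{j+1})$. H\"older's inequality gives
$$
\Bigl(\sum\nu|V|\Bigr)^{2m}\le\|\nu\|_1^{2m-2}\|\nu\|_2^2\sum|V|^{2m}\ll N^{8jm+2m}p^{-1},
$$
and hence
\begin{equation}\label{eq:T1}
\Theta(\Omega_1)\ll N^3p^{-1/(12j^2)}.
\end{equation}

\emph{Cancellation from $\psi$ on $\Omega_2$.} We may assume that $M>1$. The pairs with sum $0$ contribute at most $N^2$. Fix $y\ne0$ and let
$$
f(X)=\frac1X+\frac1{y-X}=\frac y{X(y-X)}.
$$
Let $h(z)$ count the pairs $(x,v)\in\cU_y\times f(\cU_y)$ with $f(x)+v=z$, and put $E=\|h\|_2^2$. By~\eqref{eq:wit},
$$
E\le\sum_{x\in\cU_y}\sum_{x'\in\cC^{-1}}\sum_{v\in f(\cU_y)}w(x+x')\,h(f(x)+v).
$$
By Proposition~\ref{prop:test}(ii), we may apply~\eqref{eq:Sp} to $X+Y$ and $f(X)+Y$ with $g(z,z')=w(z)h(z')$. Here
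$$
\|g\|_1\le MU_y^2,\qquad\|g\|_2^2\le ME/N,\qquad\|g\|_\infty\le MU_y/N.
$$
We obtain
$$
E\ll N^{\eps/2}\left(MU_y^2+NMU_y^3/p+N^{1/3}M^{2/3}U_y^{4/3}E^{1/3}\right).
$$
Since $U_y\le N\le p^{2/3}$, this yields $E\ll N^{1/2+\eps}MU_y^2$.

On the pairs with sum $y$, the value of $\chi$ depends only on $a$. Apply H\"older's inequality and extend the sum over $a$ to $\F_p$. As $f$ is at most two-to-one, these pairs contribute at most $N^{3/4}(4pE)^{1/4}$ to $\Theta(\Omega_2)$. Since $\sum_yU_y\le N^2$, the sum of $U_y^{1/2}$ over those $y$ with $U_y\ge N/M$ is at most $N^{3/2}M^{1/2}$. Therefore
\begin{align*}
\Theta(\Omega_2)&\ll N^2+N^{19/8+\eps/4}p^{1/4}M^{3/4}\\
&=N^2+N^{3-11/8+\eps/4}p^{5/8+3\eta/4}\ll N^2+N^3p^{-3\eps/8}.
\end{align*}
Together with~\eqref{eq:T1}, this proves the theorem.
\end{proof}

\section{Comments}\label{sec:com}

The proof of Theorems~\ref{thm:q} and~\ref{thm:p} bounds $\rE_P(\cS,\cA)$ and $\rE_R(\cT,\cA)$, so one variable in each function may range over the whole of $\cA$.

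We do not expect the terms $A^2q^{1/2+\eps}$ and $A^{11/4}$ to be optimal. Our results also say nothing about sets of size below $q^{1/2}$ in non-prime fields, where a hypothesis on subfields is needed.

The sums of $\chi(ab+ac+bc)$ without an additive character are equivalent, after inverting the variables and changing the weights, to sums of $\chi(a+b+c)$. Hanson~\cite{Han} obtained cancellation in the latter for sets of size a small multiple of $p^{1/2}$. Cochrane~\cite{Coc} has recently shown that the bilinear sums of $\chi(a+b)$ are strictly smaller than the trivial bound for sets of size a large multiple of $p^{2/5}$. Our estimate on $\Omega_1$ does not use $\psi$, but the estimate on $\Omega_2$ does. This leaves the following question.

\medskip\noindent\textbf{Question.} Is there $\delta>0$ such that Theorem~\ref{thm:mixed} holds with trivial $\psi$ for $N\ge p^{1/2-\delta}$?

\end{document}
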